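\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\dx}{\mathrm{d}x}
\newcommand{\dt}{\mathrm{d}t}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textbf{#1}}}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Viscous Saint-Venant System]{A Short Proof of Global Well-posedness for the Vacuum Free Boundary Problem of the 1-D Viscous Saint-Venant System with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

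\begin{document}

\begin{abstract}
Xin, Zhang and Zhu proved that the vacuum free boundary problem for the 1-D viscous Saint-Venant system has a unique global classical solution for large data, when $\rho_0^\alpha\in H^3$ vanishes like the distance to the boundary and $\frac13<\alpha\le1$. We give a short proof of this theorem with the same hypotheses and conclusions. First, the velocity minus the mass coordinate solves a diffusion equation with no pressure term, so it obeys the maximum principle. This bounds the Jacobian of the flow map from both sides without any entropy estimate or effective velocity. Second, one contraction argument and two energy estimates produce a global solution. Finally, the spatial regularity is read off from a linear ordinary differential equation in a Banach algebra. After a change of weight, the argument also gives global solutions for $0<\alpha\le\frac13$, where those authors obtained local ones.
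\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A one-dimensional barotropic fluid with density $\rho$, velocity $u$, pressure $\rho^\gamma$ and viscosity $\rho^\nu$ obeys the compressible Navier-Stokes equations
\[
\rho_t+(\rho u)_y=0,\qquad (\rho u)_t+(\rho u^2+\rho^\gamma)_y=(\rho^\nu u_y)_y .
\]
For $(\gamma,\nu)=(2,1)$ they form the viscous Saint-Venant system of Gerbeau-Perthame \cite{GP}, in which $\rho$ is the depth of a thin layer of water. If the layer occupies a bounded interval $I(t)$ with endpoints $\Gamma(t)$, one is led to the vacuum free boundary problem (\textbf{VFBP})
\begin{equation}\label{euler}
\begin{cases}
\rho_t+(\rho u)_y=0,\quad \rho>0&\text{in } I(t),\\
(\rho u)_t+(\rho u^2+\rho^2)_y-(\rho u_y)_y=0&\text{in } I(t),\\
\rho=0,\quad \Gamma'(t)=u&\text{on }\Gamma(t),\\
(\rho,u)|_{t=0}=(\rho_0,u_0)&\text{on } I:=I(0)=(0,1).
\end{cases}
\end{equation}
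Let $\Gamma=\{0,1\}$ and $d(x)=\operatorname{dist}(x,\Gamma)$. We assume that, for some $0<\alpha\le1$ and $C_1,C_2>0$,
\begin{equation}\label{depth}
\phi_0:=\rho_0^\alpha\in H^3(I),\qquad C_1d\le\phi_0\le C_2d\quad\text{on }\bar I .
\end{equation}
The value $\alpha=1$ is the physical vacuum. It is also the one value for which the Bresch-Desjardins (BD) entropy \cite{BD} of the data is infinite.

Both the inertia and the viscosity in \eqref{euler} vanish on $\Gamma(t)$, which makes regularity up to the boundary delicate. Li-Wang-Xin \cite{LWX} constructed local classical solutions for $\alpha=1$. Xin-Zhang-Zhu \cite{XZZ} obtained local solutions for $0<\alpha\le1$ and, as their main result, global solutions with large data for $\frac13<\alpha\le1$. Their proof combines a modified Galerkin scheme, a cross-derivatives embedding theorem, weighted $L^p$ bounds for the effective velocity, and energy estimates weighted by the Jacobian of the flow. Chen-Zhang-Zhu \cite{CZZ} extended the theory to spherically symmetric flows, and L.~Liu \cite{Liu} treated expanding flows with $\nu>\gamma$. According to the introduction of \cite{Liu}, Yang, Zhao and Zhou have studied global existence and boundary regularity for $\gamma\ge1+\nu$, a range that contains \eqref{euler}. We know that work only through this account and claim no priority over it.

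The aim of this paper is to reprove the main theorem of \cite{XZZ} by a much shorter argument. No result of \cite{XZZ} is used. Beyond elementary analysis we quote only J.-L.~Lions' theorem on linear parabolic equations (Lemma \ref{lions}).

Function spaces and spatial integrals are taken over $I$ unless stated otherwise, and $|g|_p=\|g\|_{L^p}$. We abbreviate $C([0,T];Y)$ to $C_t(Y)$. Constants $C$ depend only on the data and the fixed exponents, and further dependence is indicated as in $C(T)$. We write $g\sim h$ if $C^{-1}g\le h\le Cg$.

\subsection{Main results in Lagrangian coordinates}
Let $\eta$ be the flow map of $u$, and let $U(t,x)=u(t,\eta(t,x))$. Conservation of mass reads $\rho(t,\eta)=\rho_0/\eta_x$, and \eqref{euler} becomes
\begin{equation}\label{lag}
\begin{cases}
\displaystyle\rho_0U_t+\Big(\frac{\rho_0^2}{\eta_x^2}\Big)_x-\Big(\frac{\rho_0U_x}{\eta_x^2}\Big)_x=0,\quad \eta_t=U&\text{in }(0,T]\times I,\\[6pt]
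(U,\eta)=(u_0,\mathrm{id})&\text{on }\{t=0\}\times I.
\end{cases}
\end{equation}

\begin{Definition}
A classical solution of \eqref{lag} is a pair that satisfies \eqref{lag} pointwise, with $U\in C_t(C^2(\bar I))\cap C^1_t(C(\bar I))$ and $\eta\in C^1_t(C^2(\bar I))\cap C^2_t(C(\bar I))$.
\end{Definition}

We use the energy spaces of \cite{XZZ}. For $\frac13<\alpha\le1$, set $\omega=\rho_0$ and $s=\frac32-\varepsilon_0$, where $\varepsilon_0$ is any number with
\begin{equation}\label{eps}
\begin{cases}
0<\varepsilon_0\le\frac{3\alpha-1}{2\alpha}\ \text{ and }\ \varepsilon_0<\frac1\alpha-1&\text{if }\frac13<\alpha<1,\\
0<\varepsilon_0<1&\text{if }\alpha=1.
\end{cases}
\end{equation}
For $0<\alpha\le\frac13$, set $\omega=\phi_0^2$ and $s=1$. The energy $\cE(t,U)$ is the sum of the squared $L^2$ norms of the nine functions
\begin{equation}\label{nine}
\omega^{\frac12}\,(U,\ U_x,\ U_t,\ U_{tx},\ U_{tt}),\qquad \phi_0^s\,(U_{txx},\ \partial_x^2U,\ \partial_x^3U,\ \partial_x^4U).
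\end{equation}
In \cite{XZZ} it is called $\widetilde E$ in the first range and $E$ in the second. We write $U\in\mathscr C^\ell([0,T];\cE)$ if these functions belong to $C^\ell_t(L^2)$, and omit $\ell=0$. At $t=0$ the time derivatives are computed from \eqref{lag}:
\begin{equation}\label{data}
\begin{aligned}
U_t(0)&=a_0:=\rho_0^{-1}\big(\rho_0(u_0'-\rho_0)\big)',\\
U_{tt}(0)&=b_0:=\rho_0^{-1}\big(\rho_0(a_0'-2u_0'(u_0'-\rho_0))\big)'.
\end{aligned}
\end{equation}

The first statement is the main theorem of \cite{XZZ} (Theorem 1.2 there).

\begin{Theorem}\label{main}
Let $\frac13<\alpha\le1$, let \eqref{depth} hold, and let $\cE(0,U)<\infty$. For every $T>0$, problem \eqref{lag} has exactly one classical solution on $[0,T]\times\bar I$. It satisfies
\begin{gather}
U\in\mathscr C([0,T];\cE),\qquad \eta\in\mathscr C^1([0,T];\cE),\label{c1}\\
C^{-1}\le\eta_x\le C(T),\qquad |U_x|\le C(T)\,d\qquad\text{on }[0,T]\times\bar I,\label{c2}\\
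U\in C_t(W^{3,1})\cap C^1_t(W^{1,1}),\qquad \eta\in C^1_t(W^{3,1})\cap C^2_t(W^{1,1}).\label{c3}
\end{gather}
In particular, $U_x=0$ on $\Gamma$.
\end{Theorem}

The second statement is proved in \cite{XZZ} for a short time only.

\begin{Theorem}\label{small}
Theorem \ref{main} also holds for $0<\alpha\le\frac13$, with $H^k$ in place of $W^{k,1}$.
\end{Theorem}

\subsection{Main results in Eulerian coordinates}
A solution of \eqref{euler} is called classical if $\Gamma(t)$ is $C^2$ and $\rho,\rho_t,\rho_y,u,u_t,u_y,u_{yy}$ are continuous on the closure of $\{(t,y):0<t\le T,\ y\in I(t)\}$.

\begin{Theorem}\label{eulerthm}
Under the hypotheses of Theorem \ref{main}, the {\rm\textbf{VFBP}} \eqref{euler} has exactly one classical solution on $[0,T]$ for every $T>0$. Moreover, $u_y=0$ on $\Gamma(t)$, and
\[
\sup_{t\in[0,T]}\big(\|\rho^\alpha\|_{W^{3,1}(I(t))}+\|(\rho^\alpha)_t\|_{W^{2,1}(I(t))}+\|u\|_{W^{3,1}(I(t))}+\|u_t\|_{W^{1,1}(I(t))}\big)<\infty .
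\]
Under the hypotheses of Theorem \ref{small}, the same is true with $H^k$ in place of $W^{k,1}$.
\end{Theorem}

\begin{Remark}
At $t=0$ the proof uses only the first five functions in \eqref{nine}. The constants in the bounds for $\eta_x$ depend on $u_0$ only through $|u_0|_\infty$, and the lower bound is uniform in time.
\end{Remark}

The paper is arranged as follows. In \S\ref{s2} we reformulate \eqref{lag} and describe the method. The linear problem is solved in \S\ref{s3}, and the nonlinear one, locally in time, in \S\ref{s4}. The global estimates are in \S\ref{s5}-\S\ref{s6}, and Theorem \ref{main} is proved in \S\ref{s7}. The range $0<\alpha\le\frac13$ is treated separately in \S\ref{s8}; until then, $\frac13<\alpha\le1$. Appendix \ref{app} contains Lions' theorem and a lemma on two function algebras.

\section{Reformulation and the main strategy}\label{s2}

\subsection{Reformulation}
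Put $\beta=\frac1\alpha$. Then $\rho_0=\phi_0^\beta\in C^1(\bar I)$, $\rho_0\sim d^\beta$ and $|\rho_0'/\rho_0|\le C/d$. Also $\omega\sim d^\theta$ with $\theta=\beta$. By \eqref{eps},
\begin{equation}\label{exponents}
1\le\theta\le\beta,\qquad \theta\le2s,\qquad \tfrac12<s<\tfrac32,\qquad s+\beta>\tfrac52\ \text{ unless }\beta=1 .
\end{equation}
We keep the two letters $\theta$ and $\beta$ so that the same text will serve in \S\ref{s8}.

Introduce the unknowns
\[
W=U-m,\qquad \sigma=\frac1{\eta_x},\qquad\text{where }\ m(x)=\int_0^x\rho_0\,\mathrm dz .
\]
Since $m_t=0$ and $m_x=\rho_0$, the momentum equation in \eqref{lag} is exactly
\begin{equation}\label{heat}
\rho_0W_t=(\rho_0\sigma^2W_x)_x .
\end{equation}

Let $\cH=L^2(I;\omega\,\dx)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $\cV=\{g\in\cH:g_x\in\cH\}$, with $\|g\|_\cV^2=\|g\|^2+\|g_x\|^2$. Denote by $\cH_0$ and $\cV_0$ the subspaces on which $\int\rho_0g\,\dx=0$. Define
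\[
\cD h=\frac{(\rho_0h)_x}{\rho_0},\qquad
\cK g=\frac1{\rho_0}\int_0^x\rho_0g\,\mathrm dz=-\frac1{\rho_0}\int_x^1\rho_0g\,\mathrm dz\quad(g\in\cH_0),
\]
so that $\cD\cK g=g$. In terms of the acceleration $a=U_t$, equation \eqref{heat} says that the flux $f=\sigma^2W_x$ equals $\cK a$. Differentiating $\sigma$ and $f$ in time leads to a closed system for $(\sigma,a)$:
\begin{equation}\label{sys}
\begin{cases}
\sigma_t=-f-\rho_0\sigma^2,\\
f_t=\sigma^2a_x-N,
\end{cases}
\qquad f:=\cK a,\qquad N:=2f\Big(\frac f\sigma+\rho_0\sigma\Big).
\end{equation}
We shall solve \eqref{sys} first and recover $(U,\eta)$ afterwards.

\subsection{Main strategy}
\subsubsection{The bounds for $\eta_x$}
The pressure has disappeared from \eqref{heat}, so $W$ is bounded by its initial values. The operator $\cK$ maps bounded functions to Lipschitz functions, and then $\eqref{sys}_1$ shows that $\sigma$ is bounded and Lipschitz. Finally, $\int\sigma^{-1}\dx$ is the length of $I(t)$, which grows at most linearly, and this keeps $\sigma$ away from zero. These three observations replace \cite[\S6]{XZZ}.

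\subsubsection{Existence and regularity}
We run the fixed point argument directly on $b=U_{tt}$. The solution then has all the required time derivatives from the start, and two linear Gr\"onwall estimates make it global. Space derivatives are never estimated by the energy method. Instead, $\cK$ gains one derivative, and $\eqref{sys}_1$ is a Riccati equation that passes the regularity of $f$ on to $\sigma$.

\subsubsection{Relation to earlier ideas}
Several ingredients are borrowed. The energy spaces, the integration of the momentum equation from the boundary, and the order of the estimates ($U_t$, then $U_{tt}$, then space derivatives) come from \cite{XZZ}. Formula \eqref{rep} below is a representation of the density in the tradition of Kazhikhov-Shelukhin \cite{KS}, and it appears in another form in \cite[\S6.1]{XZZ}. The quantity $\rho_0f=\rho u_y-\rho^2$ is the active potential of Constantin-Drivas-Nguyen-Pasqualotto \cite{CDNP}, and $\eqref{sys}_2$ is a Lagrangian form of its equation. Our Lipschitz bound for $\sigma$ plays the part of the $L^\infty$ bounds for the effective velocity in \cite{Haspot,XZZ}. Hardy inequalities at a vacuum boundary go back at least to Coutand-Shkoller \cite{CS}, and an ordinary differential equation for $\eta_x$ is also used to recover space derivatives in \cite{Liu}. The function $m$ occurs in the examples of initial data in \cite{XZZ}. We have not seen it subtracted from the solution to obtain \eqref{heat}, although so elementary an identity may well be known.

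\section{Existence and uniqueness for the linear problem}\label{s3}

We begin with the mapping properties of $\cK$.

\begin{Lemma}\label{K}
Let $g\in\cH_0$.
\begin{enumerate}
\item[i)] $\|d^{-1}\cK g\|+\|(\cK g)_x\|\le C\|g\|$, and $|d^{-1}\cK g|_\infty+|(\cK g)_x|_\infty\le C|g|_\infty$.
\item[ii)] $\cV\hookrightarrow L^1$, and the maps $\cK:\cH_0\to L^1$ and $\cK:\cV_0\to C(\bar I)$ are bounded.
\item[iii)] If $h\in\cH$ and $\cD h\in\cH$, then $\cD h\in\cH_0$ and $h=\cK\cD h$.
\item[iv)] For such $h$ and all $\varphi\in\cV$, we have $\langle\cD h,\varphi\rangle=-\langle h,\varphi_x\rangle$.
\end{enumerate}
\end{Lemma}

\begin{proof}
i) By symmetry it suffices to consider $x\le\frac12$. There $\rho_0\sim x^\beta$, so
\begin{equation}\label{avg}
|\cK g(x)|\le Cx\int_0^1\tau^\beta|g(\tau x)|\,\mathrm d\tau\le C\int_0^x|g|\,\mathrm dz .
\end{equation}
The dilation $g\mapsto g(\tau\,\cdot)$ has norm at most $\tau^{-\frac{\theta+1}2}$ on $L^2((0,\frac12);x^\theta\dx)$. Minkowski's inequality therefore bounds $\|d^{-1}\cK g\|$, and the $L^\infty$ bound is immediate. The derivative is controlled through $(\cK g)_x=g-(\rho_0'/\rho_0)\cK g$.

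ii) Since $\theta<3$, the Cauchy-Schwarz inequality gives $|d\,h|_1\le C\|h\|$. The choice $h=d^{-1}\cK g$ yields $|\cK g|_1\le C\|g\|$. For $\varphi\in\cV$, the choice $h=\varphi_x$ yields $|\varphi|_1\le|\varphi(\frac12)|+|d\,\varphi_x|_1\le C\|\varphi\|_\cV$. The last claim now follows from \eqref{avg}.

iii) The function $\rho_0h$ has an integrable derivative, so it has limits at both endpoints. These limits vanish, because $1/\rho_0$ is not square integrable against $\omega$ near either endpoint. Now integrate $(\rho_0h)_x=\rho_0\cD h$.

iv) As $\omega=\rho_0$, we have $(\omega h\varphi)_x=\omega(\varphi\,\cD h+h\varphi_x)\in L^1$. Also $\omega h\varphi/d\in L^1$ by i) and iii). Hence $\omega h\varphi$ vanishes at both endpoints, and the identity follows by integration.
\end{proof}

Set $Z_T=C([0,T];\cH_0)\cap L^2(0,T;\cV)$, with $\|v\|_{Z_T}^2=\sup_{[0,T]}\|v\|^2+\int_0^T\|v\|_\cV^2\,\dt$.

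\begin{Lemma}\label{linear}
Let $\sigma\in C([0,T]\times\bar I)$ with $M^{-1}\le\sigma\le M$, let $R\in L^2(0,T;\cH)$, and let $v_0\in\cH_0$. There is a unique $v\in Z_T$ such that
\begin{equation}\label{lin}
(\cK v)_t=\sigma^2v_x+R,\qquad v(0)=v_0 .
\end{equation}
With a constant $C_*(M,T)$ that is nondecreasing in $T$, it satisfies
\[
\|v\|_{Z_t}\le C_*(M,T)\big(\|v_0\|+\|R\|_{L^2(0,t;\cH)}\big)\qquad\text{for }0\le t\le T .
\]
\end{Lemma}

\begin{proof}
For $v\in C_t(\cH)\cap L^2(0,T;\cV)$, put $h(t)=\int_0^t(\sigma^2v_x+R)\,\dt'\in\cH$. Problem \eqref{lin} asks that $v(t)\in\cH_0$ and $\cK(v(t)-v_0)=h(t)$. This is equivalent to
\[
\langle v(t)-v_0,\varphi\rangle=-\langle h(t),\varphi_x\rangle\qquad\text{for all }\varphi\in\cV .
\]
Indeed, one direction is Lemma \ref{K} iv). For the other, test functions in $C_c^\infty$ give $\cD h(t)=v(t)-v_0$, and Lemma \ref{K} iii) applies. It remains to use Lemma \ref{lions} with $\mathfrak a(t;v,\varphi)=\langle\sigma^2v_x,\varphi_x\rangle$ and $F(\varphi)=-\langle R,\varphi_x\rangle$.
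\end{proof}

\section{Local existence for the nonlinear problem}\label{s4}

\begin{Definition}
A \emph{state} is a triple $(\sigma,a,b)\in C(\bar I)\times\cV_0\times\cH_0$ with $\sigma>0$ on $\bar I$ and $\cK b=\sigma^2a_x-N$. Its \emph{size} is $|\sigma|_\infty+|\sigma^{-1}|_\infty+\|a\|_\cV+\|b\|$. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{sys} with
\[
0<\sigma\in C^1_t(C(\bar I)),\qquad a\in C_t(\cV_0),\qquad b:=a_t\in Z_T .
\]
\end{Definition}

A strong solution defines a state at each time. The data also define a state, namely $(1,a_0,b_0)$. To see this, note that $\cE(0,U)<\infty$ gives $u_0,a_0\in\cV$ and $b_0\in\cH$. By \eqref{data} and Lemma \ref{K} iii),
\begin{equation}\label{f0}
a_0\in\cV_0,\qquad f_0:=\cK a_0=u_0'-\rho_0 .
\end{equation}
In particular, $f_0$ is bounded. Thus $a_0'-2f_0(f_0+\rho_0)$ belongs to $\cH$, and by \eqref{data} and the same lemma it equals $\cK b_0$.

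Suppose that $(\sigma,a)$ has the regularity of a strong solution and satisfies $\eqref{sys}_1$. Then $f\in H^1(0,T;C(\bar I))$ and $f_t=\cK b$. The product rule gives $(\sigma^2a_x-N)_t=\sigma^2b_x+R$, where
\begin{equation}\label{R}
R=R(\sigma,a,b):=-2(f+\rho_0\sigma^2)\Big(\sigma a_x+\frac{f^2}{\sigma^2}-\rho_0f\Big)-\Big(\frac{4f}\sigma+2\rho_0\sigma\Big)\cK b .
\end{equation}
Consequently, $\eqref{sys}_2$ holds if and only if $(\sigma,a,b)(0)$ is a state and
\begin{equation}\label{beq}
(\cK b)_t=\sigma^2b_x+R(\sigma,a,b).
\end{equation}
By Lemma \ref{K}, the map $R:C(\bar I)\times\cV_0\times\cH_0\to\cH$ is bounded and Lipschitz on bounded sets on which $\sigma$ has a positive lower bound.

\begin{Proposition}\label{local}
For each $M\ge1$ there is $\tau=\tau(M)>0$ such that every state $(\sigma_*,a_*,b_*)$ of size at most $M$ is the initial value of a strong solution on $[0,\tau]$.
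\end{Proposition}

\begin{proof}
Let $\tau\le1$ and $\Lambda=2MC_*(2M,1)$. Let $\mathscr B$ be the closed subset of $C([0,\tau];C(\bar I))\times C([0,\tau];\cV_0)\times Z_\tau$ defined by
\[
(2M)^{-1}\le\sigma\le2M,\qquad \sup_{[0,\tau]}\|a\|_\cV\le2M,\qquad \|b\|_{Z_\tau}\le\Lambda .
\]
For $(\sigma,a,b)\in\mathscr B$, put
\[
\hat\sigma=\sigma_*-\int_0^t(\cK a+\rho_0\sigma^2)\,\dt',\qquad \hat a=a_*+\int_0^tb\,\dt' .
\]
We have
\[
|\hat\sigma-\sigma_*|\le C(M)\tau,\qquad \|\hat a-a_*\|_\cV\le\Lambda\sqrt\tau,\qquad \|R(\sigma,a,b)\|_{L^2(0,\tau;\cH)}\le C(M)\sqrt\tau .
\]
So for small $\tau$, Lemma \ref{linear} provides $\hat b$ with
\[
(\cK\hat b)_t=\hat\sigma^2\hat b_x+R(\sigma,a,b),\qquad \hat b(0)=b_*,
\]
and $(\hat\sigma,\hat a,\hat b)\in\mathscr B$.

Take two points of $\mathscr B$ at distance $\delta$. Then $|\hat\sigma_1-\hat\sigma_2|\le C(M)\tau\delta$ and $\|\hat a_1-\hat a_2\|_\cV\le\sqrt\tau\,\delta$. The difference $\hat b_1-\hat b_2$ solves \eqref{lin} with $\sigma=\hat\sigma_1$, zero initial value, and source
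\[
(\hat\sigma_1^2-\hat\sigma_2^2)(\hat b_2)_x+R(\sigma_1,a_1,b_1)-R(\sigma_2,a_2,b_2).
\]
This source has norm at most $C(M)\sqrt\tau\,\delta$ in $L^2(0,\tau;\cH)$. The map is therefore a contraction for small $\tau$. Its fixed point satisfies $\eqref{sys}_1$, $a_t=b$ and \eqref{beq}, so it is a strong solution.
\end{proof}

\section{Global-in-time boundedness of the velocity and of \texorpdfstring{$\eta_x$}{the Jacobian}}\label{s5}

In \S\ref{s5}-\S\ref{s6}, $(\sigma,a)$ is a strong solution on $[0,T]$ starting from $(1,a_0,b_0)$. All constants $C(T)$ are finite and nondecreasing in $T\in(0,\infty)$. Define
\[
U=u_0+\int_0^ta\,\dt',\qquad W=U-m,\qquad \eta=x+\int_0^tU\,\dt' .
\]
By \eqref{sys}, $(f/\sigma^2)_t=a_x$ and $(1/\sigma)_t=f/\sigma^2+\rho_0$. Integrating in time and using \eqref{f0}, we obtain
\begin{equation}\label{back}
W_x=\frac f{\sigma^2},\qquad \eta_x=\frac1\sigma .
\end{equation}
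Hence $W\in C_t(C^1(\bar I))\cap C^1_t(\cH)$. Since $\rho_0a=(\rho_0f)_x$, equation \eqref{heat} holds, and $(U,\eta)$ solves \eqref{lag} almost everywhere. Write $W_0=u_0-m$.

\begin{Lemma}\label{max}
On $[0,T]\times\bar I$ we have $|W|\le|W_0|_\infty$, and therefore $|U|\le C$.
\end{Lemma}

\begin{proof}
Let $k=|W_0|_\infty$. The flux $\rho_0f$ vanishes on $\Gamma$, so \eqref{heat} gives
\[
\frac12\frac{\mathrm d}{\dt}\int\rho_0(W-k)_+^2\,\dx=-\int_{\{W>k\}}\rho_0\sigma^2W_x^2\,\dx\le0 .
\]
Thus $W\le k$. The same argument applies to $-W$.
\end{proof}

\begin{Lemma}\label{jac}
On $[0,T]\times\bar I$ we have $C(T)^{-1}\le\sigma\le C$ and $|\sigma_x|\le C(T)$. Moreover, $\sigma=1$ on $\Gamma$.
\end{Lemma}

\begin{proof}
Integration of $\eqref{sys}_1$ in time gives
\begin{equation}\label{rep}
\sigma=1-\cK(W-W_0)-\rho_0\int_0^t\sigma^2\,\dt' .
\end{equation}
By Lemmas \ref{max} and \ref{K} i), $\cK(W-W_0)$ vanishes on $\Gamma$ and has $W^{1,\infty}$ norm at most $C$. Hence $\sigma=1$ on $\Gamma$, and $0<\sigma\le C$. As $\rho_0$ is Lipschitz, \eqref{rep} also yields
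\[
|\sigma(t,x)-\sigma(t,z)|\le C(1+t)|x-z|+C\int_0^t|\sigma(t',x)-\sigma(t',z)|\,\dt' .
\]
By Gr\"onwall's inequality, $|\sigma_x|\le C(T)$. Finally, \eqref{back} and the bound for $U$ give
\[
|\log\sigma(t,x)|\le\int\frac{|\sigma_x|}\sigma\,\dx\le C(T)\big(\eta(t,1)-\eta(t,0)\big)\le C(T)(1+Ct).\qedhere
\]
\end{proof}

\section{Global-in-time weighted estimates on the velocity}\label{s6}

\subsection{Tangential estimates}

\begin{Lemma}\label{tang}
For $0\le t\le T$ we have $\|a(t)\|_\cV+\|b(t)\|\le C(T)$.
\end{Lemma}

\begin{proof}
\step{Step 1: The quadratic term.} We integrate by parts as in the proof of the Gagliardo-Nirenberg inequality. By \eqref{back} and Lemmas \ref{max} and \ref{K} i),
\[
\int\frac{\omega f^4}{\sigma^2}\,\dx=\int\omega f^3W_x\,\dx=-\int W(\omega f^3)_x\,\dx
\le C\int\omega f^2\Big(|f_x|+\frac{|f|}d\Big)\dx\le C\|f^2\|\,\|a\| .
\]
There is no boundary term, since $f$ and $W$ are bounded and $\omega=0$ on $\Gamma$. With Lemma \ref{jac}, we conclude that
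\begin{equation}\label{quad}
\|f^2\|+\|f\|+\|N\|\le C(T)\|a\| .
\end{equation}

\step{Step 2: Estimate of $a$.} Lemma \ref{linear}, applied to $\eqref{sys}_2$, gives $\|a\|_{Z_t}^2\le C(T)\big(1+\int_0^t\|a\|^2\dt'\big)$. By Gr\"onwall's inequality,
\begin{equation}\label{aest}
\sup_{[0,T]}\|a\|^2+\int_0^T\|a\|_\cV^2\,\dt\le C(T).
\end{equation}

\step{Step 3: Estimate of $b$.} From $\sigma^2a_x=\cK b+N$ we get $\|a_x\|\le C(T)(1+\|b\|)$. Since $|f|_\infty\le C\|a\|_\cV$, formula \eqref{R} shows that
\[
\|R\|\le C(T)(1+|f|_\infty)\big(\|a_x\|+\|b\|+\|f^2\|+\|f\|\big)\le C(T)(1+\|a\|_\cV)(1+\|b\|).
\]
Lemma \ref{linear}, applied to \eqref{beq}, now gives
\[
\|b(t)\|^2\le C(T)+C(T)\int_0^t(1+\|a\|_\cV^2)(1+\|b\|^2)\,\dt' .
\]
Gr\"onwall's inequality and \eqref{aest} bound $\|b\|$, and hence also $\|a_x\|$.
\end{proof}

\subsection{Elliptic estimates}
We use the spaces
\[
X=\{g:\ \|g\|_X:=|g|_\infty+|d^sg_{xx}|_2<\infty\},\qquad Y=\{g:\ \|g\|_Y:=|g|_\infty+\|g_x\|_X<\infty\}.
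\]
Their properties are collected in Lemma \ref{alg}.

\begin{Lemma}\label{riccati}
Let $\cA$ be $W^{1,\infty}$ or $Y$. If $f\in C_t(\cA)$, then $\sigma,\sigma^{-1}\in C_t(\cA)$.
\end{Lemma}

\begin{proof}
We use the classical linearization of the Riccati equation. By $\eqref{sys}_1$, the positive functions $p=\exp\big(\rho_0\int_0^t\sigma\,\dt'\big)$ and $q=\sigma p$ satisfy, for each $x$,
\[
p_t=\rho_0q,\qquad q_t=-fp,\qquad p(0)=q(0)=1 .
\]
This linear system has continuous coefficients in the Banach algebra $\cA$, so it has a solution in $C^1_t(\cA\times\cA)$. By uniqueness for each fixed $x$, that solution is $(p,q)$. Positive elements of $\cA$ are invertible, and inversion is continuous. Thus $\sigma=q/p$ and $\sigma^{-1}=p/q$ belong to $C_t(\cA)$.
\end{proof}

\begin{Lemma}\label{ell}
We have $U_t\in C_t(X)$ and $U_x,\sigma\in C_t(Y)$. Moreover, $|U_x|\le C(T)d$.
\end{Lemma}

\begin{proof}
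By $\eqref{sys}_2$,
\begin{equation}\label{ax}
a_x=\sigma^{-2}(\cK b+N).
\end{equation}
Lemma \ref{K} ii) then shows that $a\in C_t(W^{1,1})$, and Lemma \ref{tang} gives $|a|_\infty\le C(T)$. By Lemma \ref{K} i), $f\in C_t(W^{1,\infty})$ and $|f|\le C(T)d$. Since $U_x=\rho_0+f/\sigma^2$, the pointwise bound follows.

By Lemma \ref{riccati}, $\sigma^{-2}$ and $N$ belong to $C_t(W^{1,\infty})$. By Lemma \ref{K} i), $\cK b\in C_t(\cV)$. So \eqref{ax} yields $a_{xx}\in C_t(\cH)$. Because $\theta\le2s$, this implies $a\in C_t(X)$.

Now Lemma \ref{alg} iii) gives $f\in C_t(Y)$, and Lemma \ref{riccati} gives $\sigma^{\pm1}\in C_t(Y)$. Therefore $U_x=\rho_0+f/\sigma^2\in C_t(Y)$.
\end{proof}

\section{Global existence and uniqueness for the nonlinear problem}\label{s7}

\subsection{Proof of Theorem \ref{main}}\mbox{}

\step{Step 1: Existence.} Fix $T>0$. By Lemmas \ref{jac} and \ref{tang}, there is an $M$ with the following property: every strong solution that starts from $(1,a_0,b_0)$ and is defined on some $[0,T']\subset[0,T]$ has size at most $M$ at all times. Proposition \ref{local} prolongs such a solution by the fixed time $\tau(M)$. The prolongation is again a strong solution, since $(\sigma,a,b)$ is continuous at the junction. Finitely many steps reach $T$.

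\step{Step 2: Regularity.} Define $(U,\eta)$ as in \S\ref{s5}. The first five functions in \eqref{nine} belong to $C_t(L^2)$ by the definition of a strong solution. So do the other four, since $U_t,U_{xx}\in C_t(X)$ by Lemma \ref{ell}. The embedding $X\hookrightarrow W^{1,1}$ gives the statement on $U$ in \eqref{c3}. The statements on $\eta$ in \eqref{c1} and \eqref{c3} follow from $\eta_t=U$. The bounds \eqref{c2} are contained in Lemmas \ref{jac} and \ref{ell}. As $W^{1,1}\hookrightarrow C(\bar I)$, the solution is classical.

\step{Step 3: Uniqueness.} Let $(\tilde U,\tilde\eta)$ be any classical solution, and let $[0,t_0]$ be the largest interval on which it agrees with $(U,\eta)$. Suppose that $t_0<T$. By continuity, $\tilde\eta_x$ has a positive lower bound on $[t_0,t_1]\times\bar I$ for some $t_1>t_0$. The differences $v=U-\tilde U$ and $\zeta=\eta_x-\tilde\eta_x$ satisfy
\[
\rho_0v_t=\Big(\rho_0\tilde\eta_x^{-2}v_x+\rho_0\big(\eta_x^{-2}-\tilde\eta_x^{-2}\big)W_x\Big)_x,\qquad \zeta_t=v_x .
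\]
Multiply these equations by $v$ and $\rho_0\zeta$, and integrate. The boundary terms vanish with $\rho_0$, and $W_x$ is bounded. Young's inequality therefore gives a constant $L$ such that
\[
\frac{\mathrm d}{\dt}\int\rho_0(v^2+\zeta^2)\,\dx\le L\int\rho_0\zeta^2\,\dx\qquad\text{on }[t_0,t_1].
\]
Hence the solutions agree up to $t_1$, a contradiction. \qed

\subsection{Proof of Theorem \ref{eulerthm} for \texorpdfstring{$\frac13<\alpha\le1$}{alpha>1/3}}\label{seuler}
By \eqref{c2}, $\eta(t,\cdot)$ is a diffeomorphism of $\bar I$ onto an interval $\overline{I(t)}$. Define $\rho(t,\eta)=\rho_0\sigma$ and $u(t,\eta)=U$. Under this change of variables, $\partial_y$ becomes $\sigma\partial_x$, and $\partial_t+u\partial_y$ becomes $\partial_t$. So $(\rho,u)$ is a classical solution of \eqref{euler}, with $u_y=0$ on $\Gamma(t)$.

The functions $\sigma$ and $\sigma^\alpha$ are bounded in $Y\hookrightarrow W^{2,1}$. Multiplication by $\phi_0$ maps $Y$ boundedly into $W^{3,1}$, because $d^{1-s}\in L^2$. Thus $\phi_0\sigma^\alpha$ and $U$ are bounded in $W^{3,1}$. Since $\sigma\partial_x$ maps $W^{k,1}$ to $W^{k-1,1}$ for $k\le3$, both $\rho^\alpha$ and $u$ are bounded in $W^{3,1}(I(t))$. The remaining bounds follow from
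\[
(\rho^\alpha)_t=-u(\rho^\alpha)_y-\alpha\rho^\alpha u_y,\qquad u_t=U_t\circ\eta^{-1}-uu_y .
\]
Conversely, the flow map of any classical solution of \eqref{euler} yields a classical solution of \eqref{lag}. Uniqueness thus follows from Theorem \ref{main}. \qed

\section{Global existence when \texorpdfstring{$0<\alpha\le\frac13$}{alpha is at most 1/3}}\label{s8}

Now $\beta\ge3$, $\omega=\phi_0^2$, $\theta=2$ and $s=1$, so \eqref{exponents} still holds. The spaces $\cH$ and $\cV$ carry the new weight, while $\cD$, $\cK$ and the condition $\int\rho_0g\,\dx=0$ are unchanged. The equality $\omega=\rho_0$ was used only in Lemma \ref{K} iv) and, through it, in Lemma \ref{linear}. We replace these two statements, using the classical Hardy inequality
\begin{equation}\label{hardy}
|\varphi|_2\le C\|\varphi\|_\cV .
\end{equation}

\begin{proof}[Proof of Theorem \ref{small}]
\step{Step 1: Integration by parts.} Put $\kappa=\beta-2>0$ and $G\varphi=\varphi_x-\kappa\phi_0^{-1}\phi_0'\varphi$. By \eqref{hardy}, $G:\cV\to\cH$ is bounded. Since $(\omega h\varphi)_x=\omega(\varphi\,\cD h+h\,G\varphi)$, the proof of Lemma \ref{K} iv) now gives $\langle\cD h,\varphi\rangle=-\langle h,G\varphi\rangle$.

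\step{Step 2: The linear problem.} We claim that Lemma \ref{linear} holds under the additional hypothesis $|\sigma-1|\le Md^{\frac12}$. In its proof, take $\mathfrak a(t;v,\varphi)=\langle\sigma^2v_x,G\varphi\rangle$ and $F(\varphi)=-\langle R,G\varphi\rangle$. Only the lower bound for $\mathfrak a$ needs checking. For $v\in\cV$, both $(\phi_0\phi_0'v^2)_x$ and $\phi_0\phi_0'v^2/d$ are integrable by \eqref{hardy}. So we may integrate by parts with no boundary term:
\begin{align*}
\mathfrak a(t;v,v)&=\|\sigma v_x\|^2+\frac\kappa2\int\big((\phi_0')^2+\phi_0\phi_0''\big)v^2\,\dx-\kappa\int(\sigma^2-1)\phi_0\phi_0'vv_x\,\dx\\
&\ge M^{-2}\|v_x\|^2-C|d^{\frac12}v|_2^2-C(M)|d^{\frac12}v|_2\|v_x\| .
\end{align*}
Moreover, $|d^{\frac12}v|_2^2\le C|v|_2\|v\|\le C\|v\|_\cV\|v\|$. Young's inequality gives $\mathfrak a(t;v,v)\ge\frac12M^{-2}\|v\|_\cV^2-C(M)\|v\|^2$, as required.

\step{Step 3: The nonlinear problem.} Add $|d^{-\frac12}(\sigma-1)|_\infty$ to the size of a state, and add the closed condition $|\sigma-1|\le2Md^{\frac12}$ to the definition of $\mathscr B$. This condition is preserved for small $\tau$, because $\rho_0\le Cd$ and, by \eqref{avg} and \eqref{hardy}, $|\cK a|\le Cd^{\frac12}\|a\|_\cV$. Hence Proposition \ref{local} holds.

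Section \ref{s5} does not use the two replaced statements, and Lemma \ref{jac} gives $|\sigma-1|\le C(T)d$. This supplies the additional hypothesis of Step 2 and bounds the additional term in the size. So \S\ref{s6}-\S\ref{s7} apply as written.

Finally, \eqref{hardy} gives $X\hookrightarrow H^1$ and $Y\hookrightarrow H^2$, and multiplication by $\phi_0$ maps $Y$ boundedly into $H^3$. Therefore \eqref{c3} and the argument of \S\ref{seuler} hold with $H^k$ in place of $W^{k,1}$. This proves Theorem \ref{small} and the last assertion of Theorem \ref{eulerthm}.
\end{proof}

\appendix
\section{Two basic lemmas}\label{app}

The first lemma is J.-L.~Lions' theorem, together with its standard energy estimate. See \cite[Theorem 10.9]{Brezis} and \cite[Chapter 3]{LM}.

\begin{Lemma}\label{lions}
Let $\cV\hookrightarrow\cH$ be a dense embedding of separable Hilbert spaces. Let $\mathfrak a(t;\cdot,\cdot)$ be bilinear forms on $\cV$, measurable in $t\in[0,T]$, such that for some $c,L>0$,
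\[
|\mathfrak a(t;v,\varphi)|\le L\|v\|_\cV\|\varphi\|_\cV,\qquad \mathfrak a(t;v,v)\ge c\|v\|_\cV^2-L\|v\|^2 .
\]
For $v_0\in\cH$ and $F\in L^2(0,T;\cV^*)$, there is a unique $v\in C_t(\cH)\cap L^2(0,T;\cV)$ with $v_t+\mathfrak a(t;v,\cdot)=F$ in $L^2(0,T;\cV^*)$ and $v(0)=v_0$. For $0\le t\le T$,
\[
\|v(t)\|^2+\int_0^t\|v\|_\cV^2\,\dt'\le C(c,L,T)\Big(\|v_0\|^2+\int_0^t\|F\|_{\cV^*}^2\,\dt'\Big).
\]
\end{Lemma}

The second lemma concerns the spaces $X$ and $Y$ of \S\ref{s6}.

\begin{Lemma}\label{alg}
Assume \eqref{depth} and \eqref{exponents}.
\begin{enumerate}
\item[i)] $Y\hookrightarrow X\hookrightarrow W^{1,1}$, and $X,Y$ are Banach algebras. Each contains all real powers of those of its elements that are positive on $\bar I$.
\item[ii)] $\rho_0\in Y$.
\item[iii)] $\cK:X\cap\cH_0\to Y$ is bounded.
\end{enumerate}
\end{Lemma}

\begin{proof}
i) Integrate $g_{xx}$ from $x=\frac12$. Since $s>\frac12$, the Cauchy-Schwarz inequality gives
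\[
|g_x|\le Cd^{\frac12-s}\|g\|_X .
\]
As $s<\frac32$, this proves $X\hookrightarrow W^{1,1}$, and applying it to $g_x$ proves $Y\hookrightarrow X$. It also gives $d^s|g_xh_x|\le Cd^{1-s}\|g\|_X\|h\|_X$, where $d^{1-s}\in L^2$. The claims on $X$ now follow from the product and chain rules. Those on $Y$ follow from $(gh)_x=g_xh+gh_x$ and $(g^r)_x=rg^{r-1}g_x$.

ii) The derivative $\rho_0'$ is bounded. Since $\phi_0\in C^2(\bar I)$, differentiating $\phi_0^\beta$ three times gives
\[
|\rho_0'''|\le C|\phi_0'''|+C(\beta-1)d^{\beta-3}.
\]
Thus $d^s\rho_0'''\in L^2$ by the last condition in \eqref{exponents}.

iii) By symmetry it suffices to work on $(0,\frac23)$, where $d\sim x$ and i) remains valid. For $r\ge0$, let $S_rg(x)=\int_0^1\tau^rg(\tau x)\,\mathrm d\tau$. By Minkowski's inequality,
\[
|x^s(S_rg)_{xx}|_2\le|x^sg_{xx}|_2\int_0^1\tau^{r+\frac32-s}\,\mathrm d\tau ,
\]
so $S_r$ is bounded on $X$. As $\phi_0'\in H^2\subset X$, the function $\psi=\phi_0/x=S_0\phi_0'$ belongs to $X$, and $\psi\sim1$ by \eqref{depth}. Substituting $\rho_0=x^\beta\psi^\beta$, we find
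\[
\cK g=x\psi^{-\beta}S_\beta(\psi^\beta g),\qquad (\cK g)_x=g-\beta\phi_0'\psi^{-\beta-1}S_\beta(\psi^\beta g).
\]
By i), $|\cK g|_\infty+\|(\cK g)_x\|_X\le C\|g\|_X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \textit{Comm. Math. Phys.} \textbf{238} (2003), 211-223.

\bibitem{Brezis} H. Brezis, \textit{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem{CZZ} G.-Q. G. Chen, J. Zhang and S. Zhu, Global well-posedness of the vacuum free boundary problem for the degenerate compressible Navier-Stokes equations with large data of spherical symmetry, arXiv:2601.06620.

\bibitem{CDNP} P. Constantin, T. D. Drivas, H. Q. Nguyen and F. Pasqualotto, Compressible fluids and active potentials, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{37} (2020), 145-180.

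\bibitem{CS} D. Coutand and S. Shkoller, Well-posedness in smooth function spaces for moving-boundary 1-D compressible Euler equations in physical vacuum, \textit{Comm. Pure Appl. Math.} \textbf{64} (2011), 328-366.

\bibitem{GP} J.-F. Gerbeau and B. Perthame, Derivation of viscous Saint-Venant system for laminar shallow water; numerical validation, \textit{Discrete Contin. Dyn. Syst. Ser. B} \textbf{1} (2001), 89-102.

\bibitem{Haspot} B. Haspot, Existence of global strong solution for the compressible Navier-Stokes equations with degenerate viscosity coefficients in 1D, arXiv:1411.5503.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \textit{J. Appl. Math. Mech.} \textbf{41} (1977), 273-282.

\bibitem{LWX} H.-L. Li, Y. Wang and Z. Xin, Well-posedness of classical solutions to the vacuum free boundary problem of the viscous Saint-Venant system for shallow waters, arXiv:2202.06340.

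\bibitem{LM} J.-L. Lions and E. Magenes, \textit{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, New York, 1972.

\bibitem{Liu} L. Liu, Global dynamics of one-dimensional compressible Navier-Stokes flows with degenerate viscosity and a physical vacuum boundary, arXiv:2612.33617.

\bibitem{XZZ} Z. Xin, J. Zhang and S. Zhu, Global-in-time well-posedness of classical solutions to the vacuum free boundary problem for the 1-D viscous Saint-Venant system with large data, arXiv:2504.10175.

\end{thebibliography}

\end{document}
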